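\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{note}[thm]{Note}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{egs}[thm]{Examples}
\newcommand{\Prf}{\noindent\textbf{Proof.\ }}
\newcommand{\bx}{\strut\hfill$\blacksquare$\medbreak}
\newcommand{\ca}{\mathrm{C}^*}
\newcommand{\wot}{\textsc{wot}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
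\newcommand{\cS}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}

\title[A Beurling--Rudin Theorem for Tensor Algebras]{A Beurling--Rudin Theorem for Quiver Algebras and Tensor Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it Key words and phrases.} Closed ideal, tensor algebra, noncommutative disc algebra, directed graph, semicrossed product, Wold decomposition, distance formula.}

\begin{abstract}
We classify the norm closed right ideals and two-sided ideals of the tensor algebra of an arbitrary $\ca$-correspondence. An ideal is determined by an invariant submodule of the Fock module and a closed face of states on the Cuntz--Pimsner algebra. A pair occurs exactly when the face contains the spectrum of the submodule and its states are singular on the submodule. For the disc algebra this is the theorem of Beurling and Rudin. It applies to the noncommutative disc algebras and to the algebras of all directed graphs, and it comes with an exact distance formula. As an application we list, in terms of inner functions and null sets, the closed ideals of the semicrossed product of any homeomorphism of a compact metric space. Peters had done this in the absence of periodic points.
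\end{abstract}
\maketitle

The closed ideals of the disc algebra were found by Beurling and Rudin \cite{Rud}. A non-zero closed ideal consists of the functions which are divisible by an inner function $\theta$ and vanish on a closed subset $K$ of the circle. The pair $(\theta,K)$ comes from an ideal exactly when $K$ has measure zero and contains the boundary spectrum of $\theta$. The disc algebra is the first of the {\it tensor algebras} of Muhly and Solel \cite{MS1}, a class which includes Popescu's noncommutative disc algebras \cite{Pop}, the quiver algebras of directed graphs, and semicrossed products.

Much is known about ideals in the weak closures of these algebras. Davidson and Pitts \cite{DP1} matched the $\wot$-closed right ideals of the noncommutative analytic Toeplitz algebra with the invariant subspaces of its commutant, and a distance formula was proved in \cite{AP,DP2}. Jury and Kribs \cite{JK} obtained both results for free semigroupoid algebras, extending work in \cite{MS2}. These theorems account for the inner function, and the set $K$ has no counterpart in them. Norm closed ideals have been understood in special situations. Peters \cite{Pet} classified them for semicrossed products of free actions. Right ideals with a contractive left approximate identity are described by open projections \cite{BHN}. Clou\^atre and Davidson \cite{CD} showed that a closed ideal in the commutative quotient of a noncommutative disc algebra is determined by its weak-$*$ closure and its zeros on the sphere; see also \cite{DH}. We know of no earlier classification for the noncommutative disc algebra on two generators.

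In this paper we prove the Beurling--Rudin theorem for every tensor algebra (Theorem~\ref{main}). The inner function becomes an invariant submodule $\M$ of the Fock module, and $K$ becomes a closed face $E$ of states on the Cuntz--Pimsner algebra. The main problem is to decide which pairs $(\M,E)$ occur. Zero sets are no longer small, since a non-unitary isometry vanishes on every state supported by its defect projection. Also, the classical construction of outer functions from their moduli is not available. The condition which replaces measure zero is a relative one: for each state $\omega$ in $E$, the vectors of $\M$ must be limits in the Fock norm of polynomials $a$ with $\omega(aa^*)$ small. These polynomials may depend on $\omega$, and no bound is placed on their operator norms. We show that they can be replaced by elements of the algebra which lie in $\M$ and vanish on all of $E$.

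The first section fixes notation and defines the invariants. The second uses the Wold decomposition to describe the second dual of a tensor algebra. In the third we prove the distance formula, which shows that the invariants determine the ideal. The fourth section contains the classification. The fifth specializes it to finite graphs and to the Drury--Arveson space. In the last section we compute the invariants for an arbitrary homeomorphism, and so remove the freeness hypothesis from Peters' theorem in that setting (Theorem~\ref{semi}).

\section{Tensor Algebras}\label{S:tensor}

Let $D$ be a $\ca$-algebra and let $X$ be a $\ca$-correspondence over $D$; that is, a right Hilbert $D$-module with a left action of $D$ by adjointable operators. Square brackets denote closed linear spans.

\begin{assumption}
We take $D$ to be unital, with the unit acting as the identity on $X$. Nothing is lost by this. Adjoining a unit to $D$ replaces the tensor algebra by its unitization, and the closed right ideals of an algebra are those closed right ideals of its unitization which it contains.
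\end{assumption}

The {\it Fock module} is $\F=\bigoplus_{k\ge0}X^{\otimes k}$, with vacuum vector $\Omega=1\in D=X^{\otimes0}$. For $\xi\in X^{\otimes k}$ let $L_\xi h=\xi\otimes h$, and put $X_k=\{L_\xi:\xi\in X^{\otimes k}\}$. Then $X_0=D$, $[X_jX_k]=X_{j+k}$, and $X_j^*X_k\subseteq X_{k-j}$ for $j\le k$. The {\it tensor algebra} and the {\it Toeplitz algebra} are
\[
\A=[X_k:k\ge0],\qquad \T=\ca(\A)=[X_jX_k^*:j,k\ge0].
\]
We call the finite sums of elements of the $X_k$ {\it polynomials}. The algebra $\T$ is universal \cite{Pim,FR}: a representation of $D$, together with a bimodule map $t$ on $X$ satisfying $t(\xi)^*t(\xi')=\ip{\xi,\xi'}$, extends to a $*$-representation of $\T$.

Fix a closed ideal $\I$ of the compact operators $\K(\F)$ which is contained in $\T$, and let $\pi:\T\to\cO=\T/\I$ be the quotient map. Our results hold for every choice of $\I$. The standard choice makes $\cO$ the Cuntz--Pimsner algebra \cite{Kat}, which is the $\ca$-envelope of $\A$ \cite{KK}. States of $\cO$ will be regarded as states of $\T$.

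For $\cS\subseteq\cO$, let $Z(\cS)$ be the set of states $\omega$ of $\cO$ with $\omega(bb^*)=0$ for all $b\in\cS$. By the theorem of Effros and Prosser \cite[\S3.10]{Ped}, $Z$ is an order reversing bijection from the closed right ideals of $\cO$ onto the weak-$*$ closed faces of its state space, the empty face included. We write $R_E$ for the right ideal belonging to a face $E$. The image under $\pi$ of a closed right ideal of $\T$ is closed, since $\|\pi(T)\|=\lim\|T(1-u_\alpha)\|$ for an approximate unit $(u_\alpha)$ of $\I$.

For $a\in\A$ put $\hat a=a\Omega$. If $h\in\F$ and $\xi\in X^{\otimes k}$, then $h\otimes\xi$ is a vector of $\F$ of norm at most $\|h\|\|\xi\|$, and
\[
\hat a\otimes\xi=a\xi=\widehat{aL_\xi}.
\]
A closed submodule $\M\subseteq\F$ is {\it right invariant} if $\M\otimes\xi\subseteq\M$ for all $\xi\in X$. In that case $\hat a\in\M$ implies $a\F\subseteq\M$.

\begin{defn}
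The {\it range} and the {\it zero set} of a closed right ideal $J$ of $\A$ are
\[
\M_J=[\hat a:a\in J],\qquad E_J=Z(\pi(J)).
\]
The first is a right invariant submodule and the second is a closed face. Conversely, a right invariant submodule $\M$ and a closed face $E$ define a closed right ideal
\[
J(\M,E)=\{a\in\A:\hat a\in\M\text{ and }\omega(aa^*)=0\text{ for all }\omega\in E\}.
\]
\end{defn}

\begin{defn}\label{admissible}
Let $\M$ be right invariant, and let $R_\M=\{T\in\T:T\F\subseteq\M\}$.
\begin{itemize}
\item[$(i)$] The {\it spectrum} of $\M$ is the closed face $\sigma(\M)=Z(\pi(R_\M))$.
\item[$(ii)$] A state $\omega$ is {\it singular on} $\M$ if for every $h\in\M$,
\[
\inf_{a\in\A}\big(\|h-\hat a\|^2+\omega(aa^*)\big)=0.
\]
\item[$(iii)$] A pair $(\M,E)$ is {\it admissible} if $E$ is a closed face containing $\sigma(\M)$ and every state in $E$ is singular on $\M$.
\end{itemize}
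\end{defn}

\begin{note}\label{HB}
Let $\omega$ have GNS space $H$ and cyclic vector $\eta$. Condition $(ii)$ says that $\M\oplus0$ lies in the closure of the subspace $\{\hat a\oplus a^*\eta:a\in\A\}$ of $\F\oplus\overline H$, where $\overline H$ is the conjugate space. By the Hahn--Banach theorem, this holds if and only if $\M$ is annihilated by every bounded functional $\ell$ on $\F$ which has the form $\ell(\hat a)=\ip{ax,\eta}$ for some $x\in H$.
\end{note}

\begin{egs}
$(i)$ For $D=X=\bbC$ we get the disc algebra $A(\bbD)$, with $\F=H^2$ and $\cO=C(\bbT)$. A closed face consists of the probability measures on a closed set. By Note~\ref{HB} and the F.~and M.~Riesz theorem, a singular measure is singular on $H^2$. Conversely, a measure which is singular on some $\theta H^2\ne0$ has no absolutely continuous part, as one sees by passing to almost everywhere convergent subsequences.

$(ii)$ For $D=\bbC$ and $X=\bbC^n$ we get the noncommutative disc algebra $\A_n$, generated by isometries $L_1,\dots,L_n$ with orthogonal ranges. Here $\cO$ is the Cuntz algebra.

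$(iii)$ The correspondence of a directed graph $G$ gives the quiver algebra $\A_G$, whose $\wot$-closure is the free semigroupoid algebra $\fL_G$.

$(iv)$ For $X=D$, with the left action given by an endomorphism, we get a semicrossed product.
\end{egs}

\begin{rem}
Condition $(ii)$ of Definition~\ref{admissible} is modelled on Simon's singular quadratic forms \cite{Sim}. Jury and Martin \cite{JM} applied Simon's theory to the forms $\omega(a^*a)$ on $\A_n$. For right ideals the relevant form is $\omega(aa^*)$.
\end{rem}

\section{Wold Decomposition and the Second Dual}\label{S:wold}

Let $\fT=\T^{**}$, and let $\fA=\A^{**}$ be the weak-$*$ closure of $\A$ in $\fT$. A {\it representation} will mean a Hilbert space $H$ with a unital $*$-representation of $\T$, extended normally to $\fT$. The {\it range projection} of a set $\cS\subseteq\fT$ is the least projection $p$ with $pb=b$ for all $b\in\cS$. It satisfies $pH=[\cS H]$ in every representation. If $R$ is a closed right ideal of $\T$ with range projection $p$, then its weak-$*$ closure is $p\fT$ and $R=\T\cap p\fT$.

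An {\it intertwiner} between two representations is a bounded operator which commutes with the actions of $\A$, and hence with the actions of $\fA$. We shall often use the following consequence of universality. {\it A closed $\A$-invariant subspace $H_0$ of a representation is itself a representation, and the inclusion is an intertwiner.} Elements of $\fT$ outside $\fA$ need not act on $H_0$ by restriction.

A representation is {\it induced} if it is equivalent to $\F\otimes_DW$ for some representation $W$ of $D$. Let $e_k$ be the range projection of $X_k$. These projections decrease from $e_0=1$ to a projection $e_\infty$. Put
\[
w_k=e_k-e_{k+1},\qquad w=w_0,\qquad r=\sum_{k\ge0}w_k=1-e_\infty .
\]
Let $c$ be the range projection of $\I$. It is central, and $(1-c)\fT=\cO^{**}$. The first part of the next lemma is the Wold decomposition of \cite{MS2}.

\begin{lem}\label{wold}
$(i)$ The projection $r$ is the central support of $w$. In any representation, $\xi\otimes v\mapsto L_\xi v$ identifies $\F\otimes wH$ with $rH$. Thus $H$ is induced exactly when $e_\infty H=0$, and invariant subspaces of induced representations are induced.

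$(ii)$ For $T\in\fT$ we have $\|Te_k\|=\sup\|Tu\|$, where $u$ runs over the contractive finite rows with entries in $X_k$.

$(iii)$ $c\le r$.
\end{lem}

\Prf
Each $e_k$ commutes with $D$. An element $x\in X_1$ maps $e_kH$ into $e_{k+1}H$, and $x^*$ maps $e_{k+1}H$ into $e_kH$. Hence $xe_k=e_{k+1}x$. It follows that $e_\infty$ is central and that $w_kH=[X_kwH]$, which gives $(i)$.

The $\ca$-algebra $[X_kX_k^*]$ has an approximate unit of elements $uu^*$, with $u$ as in $(ii)$, and it converges weak-$*$ to $e_k$. Since also $u=e_ku$, we get $(ii)$. On $\F$, such a row has range in $\bigoplus_{j\ge k}X^{\otimes j}$. So $\|Te_k\|\to0$ for $T\in\I\subseteq\K(\F)$, and $(iii)$ follows.
\bx

\begin{lem}\label{structure}
There is a projection $s\in\fA$ such that
\[
\{a\in\fA:ra=0\}=\fT s,
\]
and $\|as^\perp\|=\|ra\|$ for every matrix $a$ over $\fA$. If $\fJ$ is a weak-$*$ closed right ideal of $\fA$, then $r\fJ$ is weak-$*$ closed, and multiplication by $r$ is a weak-$*$ homeomorphism of $\fJ s^\perp$ onto $r\fJ$.
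\end{lem}

\Prf
Let $\fT$ act faithfully on $H$, and let $S$ be the unilateral shift. There is a representation $\tau$ on $H\otimes\ell^2$ with $\tau(x)=x\otimes S^k$ for $x\in X_k$. It is induced, so $\|\tau(a)\|\le\|ra\|$. For $a\in\fA$, the operator $\tau(a)$ has a lower triangular Toeplitz matrix. Its entry $\gamma_k(a)$ on the $k$th diagonal lies in the weak-$*$ closure of $X_k$ and depends weak-$*$ continuously on $a$.

Let $\fA_k$ be the weak-$*$ closed span of the $X_j$ with $j\ge k$. By continuity, $a-\sum_{j<k}\gamma_j(a)\in\fA_k$. So $ra=0$ implies that all $\gamma_k(a)$ vanish, and this implies $a\in\bigcap_k\fA_k$. The last condition gives $a=e_ka$ for all $k$, and hence $ra=0$. The three conditions are therefore equivalent. The space $\bigcap_k\fA_k$ is invariant under left multiplication by $D$, $X_1$ and $X_1^*$. It is thus a weak-$*$ closed left ideal of $\fT$, and has the form $\fT s$.

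As $rs=0$, we have $\|ra\|\le\|as^\perp\|$. Compressing $\tau(a)$ to $H\otimes m^{-1/2}(1,\dots,1,0,\dots)$ shows that
\[
\Big\|\sum_{k<m}\Big(1-\frac km\Big)\gamma_k(a)\Big\|\le\|ra\|.
\]
A weak-$*$ cluster point $b$ of these sums has the same coefficients as $a$. Hence $as^\perp=bs^\perp$, and $\|as^\perp\|\le\|ra\|$. The same proof applies to matrices.

Finally, $\fJ s^\perp=\fJ\cap\fT s^\perp$ is weak-$*$ closed, and multiplication by $r$ is a weak-$*$ continuous isometry of it onto $r\fJ$. The Krein--\v Smulian theorem completes the proof.
\bx

\begin{lem}\label{ac}
If $H$ is a representation and $x\in s^\perp H$, then $x$ lies in the range of an intertwiner from an induced representation into $H$.
\end{lem}

\Prf
The functional $a\mapsto\ip{ax,x}$ on $\fA$ annihilates $\fT s$. By Lemma~\ref{structure} it is a weak-$*$ continuous function of $ra$. So there are vectors $\xi,\eta$ in an induced representation $H'$ with $\ip{ax,x}=\ip{a\xi,\eta}$ for $a\in\A$. The invariant subspace $H_0=[\A(x\oplus\xi)]$ is orthogonal to $x\oplus(-\eta)$.

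Regard $H_0$ as a representation. Its reducing subspace $e_\infty H_0=\bigcap_k[X_kH_0]$ lies in $H\oplus0$, because $H'$ is induced. It is therefore orthogonal to the cyclic vector $x\oplus\xi$, and so it is zero. Thus $H_0$ is induced, and the first coordinate map $H_0\to H$ is the required intertwiner.
\bx

A closed submodule $\M\subseteq\F$ determines a projection $p_\M\le r$ in $\fT$ such that
\[
p_\M H=[\M\otimes wH]
\]
in every representation. Indeed, $\|aw\|\le\|\hat a\|$, so $\hat a\mapsto aw$ extends to a bounded map of $\F$ into $\fT$, and $p_\M$ is the range projection of the image of $\M$.

The projection $p_\M$ determines $\M$. To see this, extend a bounded functional on $\F$ to the linking algebra. This puts it in the form $h\mapsto\ip{h\otimes v,\eta}$, where $v$ is a cyclic vector in a representation $W$ of $D$ and $\eta\in\F\otimes W$. It annihilates $\M$ exactly when $p_\M\eta=0$.

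If $J$ is a closed right ideal of $\A$ with range projection $p$, then $[JrH]=[J\A wH]=[JwH]$, so
\begin{equation}\label{rp}
rp=p_{\M_J}.
\end{equation}

\begin{rem}
The arguments of this section are adapted from the theory of free semigroup algebras. For $\A_n$, the projection $s$ is the structure projection of Davidson, Katsoulis and Pitts \cite{DKP} in the universal representation, and Lemma~\ref{ac} is due to Davidson, Li and Pitts \cite{DLP}. Muhly and Solel \cite{MS3} studied absolute continuity over correspondences. Related Lebesgue decompositions and F.~and M.~Riesz theorems are in \cite{KY,CMT}.
\end{rem}

\section{Distance Formula to Closed Ideals}\label{S:distance}

For a representation $W$ of $D$, let $P_{\M,W}$ be the projection of $\F\otimes W$ onto $[\M\otimes W]$. Projections act on matrices entry by entry.

\begin{thm}\label{distance}
Let $J$ be a closed right ideal of $\A$, with range $\M$ and zero set $E$. For every $a\in M_n(\A)$,
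\[
\dist(a,M_n(J))=\max\Big\{\sup_W\|P_{\M,W}^\perp(a\otimes I_W)\|,\ \dist\big(\pi(a),M_n(R_E)\big)\Big\}.
\]
When $n=1$, the second term is $\sup_{\omega\in E}\omega(aa^*)^{1/2}$, read as $0$ if $E$ is empty. In particular, $J=J(\M,E)$.
\end{thm}

We prove a version in the second dual, which will be needed again. The method is that of \cite{McC,DP2,JK}: write a functional in terms of vectors, and pass to the invariant subspace they generate. For a formula of this kind in Hardy algebras, see \cite{BMS}.

\begin{lem}\label{bidual}
Let $\fJ$ be a weak-$*$ closed right ideal of $\fA$, with range projection $p$. For $a\in M_{m,n}(\fA)$,
\[
\dist(a,M_{m,n}(\fJ))=\|p^\perp a\|,\qquad \dist(ra,M_{m,n}(r\fJ))=\|rp^\perp a\|.
\]
\end{lem}

\Prf
We may pad with zeros and take $m=n$. In both formulas the left side is clearly at least the right side.

Let $\psi$ be a normal functional of norm one on $M_n(\fT)$ which annihilates $M_n(\fJ)$. Write $\psi(b)=\ip{bx,\eta}$, with unit vectors $x,\eta\in H^n$ for some representation $H$. Let $H_0=[\A x_1+\dots+\A x_n]$, and let $\eta'$ be the projection of $\eta$ onto $H_0^n$. Each $\eta'_i$ is orthogonal to every $\fJ x_j$, and hence to $[\fJ H_0]$. Now regard $H_0$ as a representation. There $[\fJ H_0]=pH_0$, so
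\[
|\psi(a)|=|\ip{ax,\eta'}|=|\ip{p^\perp ax,\eta'}_{H_0^n}|\le\|p^\perp a\|.
\]
Such functionals compute the distance to a weak-$*$ closed subspace, and the first formula follows.

For the second, recall that $r\fJ$ is weak-$*$ closed, and use normal functionals on $M_n(r\fT)$. Then $H$ may be taken induced. Hence $H_0$ is induced, and the bound becomes $\|rp^\perp a\|$.
\bx

\noindent{\it Proof of Theorem~\ref{distance}.}
Let $\fJ$ be the weak-$*$ closure of $J$, and let $p$ be its range projection. By the Hahn--Banach theorem and Lemma~\ref{bidual}, $\dist(a,M_n(J))=\|p^\perp a\|$. Since $c\le r$ are central projections,
\[
\|p^\perp a\|=\max\{\|rp^\perp a\|,\|(1-c)p^\perp a\|\}.
\]
By (\ref{rp}), the first number is the supremum in the statement. The projection $(1-c)p\in\cO^{**}$ is the range projection of $[\pi(J)\cO]=R_E$, so the second number is $\dist(\pi(a),M_n(R_E))$. The states of $\cO$ which vanish on this projection are those in $E$, and this gives the formula for $n=1$. Both terms vanish when $a\in J(\M,E)$.
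\bx

\section{Beurling--Rudin Theorem}\label{S:main}

We can now state the classification.

\begin{thm}\label{main}
The map $J\mapsto(\M_J,E_J)$ is a bijection from the closed right ideals of $\A$ onto the admissible pairs. Its inverse is $(\M,E)\mapsto J(\M,E)$. We have $J_1\subseteq J_2$ if and only if $\M_{J_1}\subseteq\M_{J_2}$ and $E_{J_1}\supseteq E_{J_2}$. The two-sided ideals correspond to the admissible pairs with $\A\M\subseteq\M$ and $\pi(\A)R_E\subseteq R_E$.
\end{thm}

What remains is to show that $J(\M,E)$ is large enough when $(\M,E)$ is admissible. We first produce elements of the second dual. For a right invariant submodule $\M$, let
\[
\fJ_\M=\{a\in\fA:ra=p_\M a\}.
\]
The next lemma is a form of Beurling's theorem, proved by the usual wandering subspace method; compare \cite{MS2}.

\begin{lem}\label{beurling}
The range projection of $r\fJ_\M$ is $p_\M$.
\end{lem}

\Prf
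We work in $r\fT$, acting faithfully on an induced space $H=\F\otimes W$, and omit the factor $r$. The invariant subspace $e_1H$ is the representation induced from $X\otimes W$. Extend the operators of this representation by zero on $wH$. This gives a normal $*$-homomorphism $\Phi$ on $r\fT$ with $\Phi(a)=ae_1$ for $a\in\A$, so its range lies in $r\fT$. We have $\Phi(e_k)=e_{k+1}$, and therefore $\Phi^k(a)=ae_k$ and $\Phi^k(w_j)=w_{j+k}$.

The range of $\Phi(p_\M)$ is $[\M\otimes X\otimes W]$. By right invariance, $f=p_\M-\Phi(p_\M)$ is a projection. The projections $\Phi^k(f)$ are pairwise orthogonal. Their sum is $p_\M$, since $\Phi^k(p_\M)\le e_k\to0$.

For $v\in f\fT w$ we have $\Phi^k(v)\in\Phi^k(f)\fT w_k$. Hence
\[
\Theta_v=\sum_{k\ge0}\Phi^k(v)
\]
converges strongly, $p_\M\Theta_v=\Theta_v$, and $\Theta_vw_k=\Phi^k(v)$. The range projection of $f\fT w$ is $f$, because $w$ has central support $r$. By normality of $\Phi$, the operators $\Theta_v$ together have range projection $p_\M$.

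It remains to show that $\Theta_v\in r\fA$. With respect to the projections $w_k$ it is lower triangular, and its $j$th diagonal is $\sum_k\Phi^k(w_jv)$. The space $w_j\fT w$ is the weak-$*$ closure of $X_jw$. On it, $u\mapsto\sum_k\Phi^k(u)$ is weak-$*$ continuous, being a direct sum of normal contractions into orthogonal corners. For $x\in X_j$ this map sends $xw$ to $\sum_kxw_k=x$. Since $r\fA$ is weak-$*$ closed, it contains every diagonal of $\Theta_v$. It then contains $\Theta_v$, which is the weak-$*$ limit of their Ces\`aro sums.
\bx

The following lemma is where singularity is used.

\begin{lem}\label{singular}
Let $\eta$ be a unit vector in a representation $H$ whose state is singular on $\M$. Then $\eta\perp as^\perp H$ for every $a\in\fJ_\M$.
\end{lem}

\Prf
Let $x\in s^\perp H$. By Lemma~\ref{ac}, $x=V\kappa$ for an intertwiner $V:\F\otimes W\to H$. Then $ax=Va\kappa$, and $a\kappa\in[\M\otimes W]$. Given $h\in\M$, choose $a_j\in\A$ with $\hat a_j\to h$ and $a_j^*\eta\to0$. For $v\in W$,
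\[
\ip{V(h\otimes v),\eta}=\lim_j\ip{Va_j(\Omega\otimes v),\eta}=\lim_j\ip{V(\Omega\otimes v),a_j^*\eta}=0.
\]
Hence $\ip{ax,\eta}=0$.
\bx

\noindent{\it Proof of Theorem~\ref{main}.}
Let $J$ be a closed right ideal. Since $J\subseteq R_{\M_J}$, we have $\sigma(\M_J)\subseteq E_J$. Approximating by elements of $J$ shows that each state in $E_J$ is singular on $\M_J$. So $(\M_J,E_J)$ is admissible, and $J=J(\M_J,E_J)$ by Theorem~\ref{distance}. The statements about inclusions and two-sided ideals follow from this identity and from $R_{E_J}=[\pi(J)\cO]$.

Now let $(\M,E)$ be admissible, and put
\[
R=R_\M\cap\pi^{-1}(R_E),\qquad J=\A\cap R=J(\M,E).
\]
The inclusion $\sigma(\M)\subseteq E$ means that $R_E\subseteq\pi(R_\M)$. Hence $\pi(R)=R_E$. Let $p$ be the range projection of $R$, let $\fJ=\fA\cap p\fT$, and let $q\le p$ be the range projection of $\fJ$. We show in two steps that $q=p$, and then return to $\A$.

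\smallskip
{\it Step 1: $rq=rp=p_\M$.} We claim that $\fJ_\M s^\perp\subseteq p\fT$. Fix $a\in\fJ_\M$.

Consider first a representation on which $c=1$. It has the form $H=\F\otimes W$, and $H=[\I H]$. For $h\in\M$, the rank one operator $h\Omega^*:\xi\mapsto h\ip{\Omega,\xi}$ satisfies $(h\Omega^*)\I\subseteq\I\cap R_\M\subseteq R$. Thus for $v\in W$,
\[
h\otimes v=(h\Omega^*\otimes I)(\Omega\otimes v)\in[RH].
\]
So $cp_\M\le p$, and $ca\in p\fT$.

Consider next a representation on which $c=0$, and a unit vector $\eta\in p^\perp H$. Its state lies in $Z(\pi(R))=E$, so it is singular on $\M$. Lemma~\ref{singular} gives $\eta\perp as^\perp H$. This proves the claim.

Thus $\fJ_\M s^\perp\subseteq\fJ$. Since $rs=0$, Lemma~\ref{beurling} yields $p_\M\le rq$. On the other hand $rp\le p_\M$, because $R\subseteq R_\M$.

\smallskip
{\it Step 2: $e_\infty q=e_\infty p$.} Let $a$ be a finite row over $\A$. The entries of $pas$ lie in $\fT s\subseteq\fA$, and hence in $\fJ$. Therefore
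\[
\|q^\perp as\|=\|q^\perp p^\perp as\|\le\|p^\perp a\|.
\]
For any row $b$ over $\fJ$ of the same length, Lemma~\ref{structure} gives
\[
\|q^\perp as^\perp\|\le\|(a-b)s^\perp\|=\|r(a-b)\|.
\]
By Lemma~\ref{bidual} and Step 1, the infimum of the right side is $\|rq^\perp a\|=\|rp^\perp a\|$. Adding the two estimates, we obtain
\begin{equation}\label{two}
\|q^\perp a\|\le2\|p^\perp a\|.
\end{equation}

Let $T\in R$ and $\varepsilon>0$. Choose $k$, and $T_0$ in the linear span of the $X_iX_j^*$ with $i,j\le k$, so that $\|T-T_0\|<\varepsilon$. If $u$ is a contractive finite row over $X_k$, then $T_0u$ is a row over $\A$ and $\|p^\perp T_0u\|\le\varepsilon$. By (\ref{two}), $\|q^\perp Tu\|\le3\varepsilon$. Lemma~\ref{wold} now gives
\[
\|q^\perp Te_\infty\|\le\|q^\perp Te_k\|\le3\varepsilon.
\]
Hence $q^\perp e_\infty R=0$, and so $e_\infty p\le q$.

\smallskip
{\it Step 3.} We now know that $q=p$. Let $\beta:\A\to\T/R$ be the natural map, whose kernel is $J$. Its second adjoint is the natural map $\fA\to\fT/p\fT$, whose kernel is $\fJ$. By Lemma~\ref{bidual},
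\[
\dist(a,\fJ)=\|p^\perp a\|=\|\beta^{**}(a)\|\qquad\text{for }a\in\fA .
\]
Thus $\beta^{**}$ has closed range. By the closed range theorem, so do $\beta^*$ and $\beta$, and the range of $\beta^*$ is $J^\perp$. Consequently
\[
\fJ=\ker\beta^{**}=J^{\perp\perp}.
\]
So $J$ is weak-$*$ dense in $\fJ$, and its range projection is $p$. It follows that $[J\T]=R$, whence $E_J=Z(\pi(R))=E$. Finally, (\ref{rp}) and Step 1 give $p_{\M_J}=p_\M$, so $\M_J=\M$.
\bx

\begin{rem}
The corresponding invariants do not classify left ideals. For $n\ge2$, let $J$ be the kernel of the character of $\A_n$ which sends $L_1$ to $1$ and the other generators to $0$. The elements $1-\frac1m(L_1+\dots+L_1^m)$ show that $J\Omega$ is dense in $\F$. Also $J$ contains the isometry $L_2$, so it generates $\T$ as a left ideal.
\end{rem}

\section{Quiver Algebras}\label{S:quiver}

Theorem~\ref{main} applies to every directed graph. For a finite graph $G$ it can be read on the Hilbert space $\mathcal H_G$ with orthonormal basis indexed by the paths. Here $\F$ is $\mathcal H_G$ with an equivalent norm, and the right invariant submodules are the invariant subspaces of $\fL_G'$. We take $\I=\K(\F)$, which consists of the compact operators in $\T$. Both conditions for admissibility then become concrete.

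First, $\pi(T)\in\pi(R_\M)$ exactly when $P_\M^\perp T$ is compact, where $P_\M$ is the projection of $\mathcal H_G$ onto $\M$. Hence $\sigma(\M)$ is the smallest closed face which contains all states
\begin{equation}\label{limit}
T\longmapsto\lim_k\ip{T\eta_k,\eta_k},
\end{equation}
where $(\eta_k)$ is a weakly null sequence of unit vectors in $\M^\perp$ for which the limits exist.

Second, let $B_k=(\omega(L_uL_v^*))_{v,u}$ be the moment matrix of a state $\omega$, indexed by the paths of length at most $k$. Let $h_k$ be the corresponding truncation of a vector $h$. Completing the square gives
\[
\min_{\deg a\le k}\big(\|h-\hat a\|_{\mathcal H_G}^2+\omega(aa^*)\big)=\|h\|_{\mathcal H_G}^2-\ip{(I+B_k)^{-1}h_k,h_k}.
\]
So $\omega$ is singular on $\M$ exactly when the right side tends to zero for every $h\in\M$. The vectors $h$ with this property form a right invariant submodule, and it is enough to test the wandering vectors of $\M$.

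We can now say which of the ideals classified in \cite{JK} are generated by elements of $\A_G$.

\begin{cor}\label{continuous}
Let $G$ be a finite graph with no sinks, and let $\J$ be a $\wot$-closed right ideal of $\fL_G$ with range $\M$. Then $\J\cap\A_G$ is $\wot$-dense in $\J$ if and only if every state in $\sigma(\M)$ is singular on $\M$. The closed right ideals of $\A_G$ with $\wot$-closure $\J$ are the $J(\M,E)$ with $(\M,E)$ admissible. The unit ball of each of them is $\wot$-dense in the unit ball of $\J$.
\end{cor}

\Prf
A $\wot$-closed right ideal is determined by its range \cite[Theorem 5.2]{JK}. So a closed right ideal $J$ of $\A_G$ has $\wot$-closure $\J$ exactly when $\M_J=\M$. The first two statements now follow from Theorem~\ref{main}.

The algebra $r\fT$ acts faithfully on $\mathcal H_G$, and the weak-$*$ and weak operator topologies agree on $\fL_G$ \cite[Corollary 3.2]{JK}. By Lemma~\ref{structure}, $\J=rJ^{**}$, and each contraction in $\J$ lifts to a contraction in $J^{**}$. Goldstine's theorem gives the last statement.
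\bx

We turn to the commutative case. Let $2\le d<\infty$, and identify the Drury--Arveson space $H^2_d$ with the symmetric Fock space. Let $A(H^2_d)$ be the closure of the polynomials in the multiplier norm. For a closed submodule $\N\subseteq H^2_d$, consider the probability measures $\mu$ on the unit sphere such that
\[
\int|f|^2\,d\mu=\lim_k\|M_f^*\eta_k\|^2\quad\text{for all polynomials }f,
\]
for some weakly null sequence of unit vectors $\eta_k\in H^2_d\ominus\N$. Let $\Sigma(\N)$ be the smallest closed set which carries all of them. It was shown in \cite{CD} that a closed ideal of $A(H^2_d)$ is determined by its weak-$*$ closure and its boundary zeros. The next result says which data occur.

\begin{cor}
The map which sends an ideal to its closure in $H^2_d$ and its zero set on the sphere is a bijection from the closed ideals of $A(H^2_d)$ onto the following pairs $(\N,K)$: the set $K$ is closed and contains $\Sigma(\N)$, and for each probability measure $\mu$ on $K$, every $h\in\N$ is the limit in $H^2_d$ of polynomials which tend to zero in $L^2(\mu)$.
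\end{cor}

\Prf
Let $\C$ be the closed commutator ideal of $\A_d$. Its range is $(H^2_d)^\perp$. Let $\omega\in E_\C$ have GNS vector $\eta$. On $[\A_d^*\eta]$ the operators $L_i^*$ commute and satisfy $\sum_i\|L_i^*x\|^2=\|x\|^2$. Such a tuple has a commuting normal extension with spectrum in the sphere \cite{Ath}. Hence there is a probability measure $\mu$ with
\[
\omega(L_uL_v^*)=\int\zeta^u\,\overline{\zeta^v}\,d\mu(\zeta).
\]
Conversely, each $\mu$ defines such a state, as an average of Cuntz states, and it lies in $E_\C$. So $E_\C$ is affinely homeomorphic to the set of probability measures on the sphere, and its closed faces correspond to the closed sets $K$.

Theorem~\ref{distance} now identifies $\A_d/\C$ with $A(H^2_d)$. The right invariant subspaces containing $\M_\C$ are the spaces $\M=\N\oplus(H^2_d)^\perp$. By (\ref{limit}), the face $\sigma(\M)\subseteq E_\C$ corresponds to $\Sigma(\N)$. Since $\omega(aa^*)=\int|a|^2d\mu$ depends only on the symmetric part of $\hat a$, singularity on $\M$ is the stated approximation property. Apply Theorem~\ref{main} to the ideals which contain $\C$.
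\bx

\section{Semicrossed Products}\label{S:semi}

Let $\varphi$ be a homeomorphism of a compact metric space $Y$. Take $D=X=C(Y)$, with left action $f\cdot\xi=(f\circ\varphi)\xi$. Then $\A=C(Y)\times_\varphi\bbZ_+$ is generated by $C(Y)$ and an isometry $U$ with $fU=U(f\circ\varphi)$. The Fock module is $C(Y,H^2)$, and an element $a\sim\sum U^kf_k$ corresponds to the functions
\[
\hat a_y(z)=\sum_{k\ge0}f_k(y)z^k,\qquad y\in Y.
\]
Note that $(\widehat{aU})_y=z\hat a_{\varphi(y)}$. In the representation $\tau_y$ on $H^2$ induced from the point $y$, the operator $U$ is the shift $S$ and $f$ is the diagonal operator with entries $f(\varphi^j(y))$. We take $\I=\K(\F)=C(Y,\K(H^2))$, so that $\cO=C(Y)\rtimes_\varphi\bbZ$.

By the period of a point we mean its least period, which is $\infty$ for an aperiodic point. Let $Y_n$ be the set of points of period $n$. Let $\Gamma_y$ be the group of $n$th roots of unity if $y\in Y_n$ with $n<\infty$, and let $\Gamma_y=\bbT$ if $y\in Y_\infty$. The rotations of $H^2$ by $\Gamma_y$ generate the same von Neumann algebra as $\tau_y(C(Y))$.

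For $y\in Y_n$ with $n<\infty$, and $\lambda\in\bbT$, define a representation of $\cO$ on $\ell^2(\bbZ/n)$ by
\[
\rho_{y,\lambda}(U)\delta_j=\lambda\delta_{j+1},\qquad \rho_{y,\lambda}(f)\delta_j=f(\varphi^j(y))\delta_j .
\]
Let $\hat a_y^{[m]}$ be the part of $\hat a_y$ with exponents congruent to $m$ modulo $n$. For aperiodic $y$, let it be the single term $f_m(y)z^m$. In the periodic case $\hat a_y^{[m]}(\lambda)=\ip{\rho_{y,\lambda}(a)\delta_0,\delta_m}$. So in all cases
\begin{equation}\label{parts}
\hat a_y^{[m]}\in A(\bbD)\quad\text{and}\quad\|\hat a_y^{[m]}\|_\infty\le\|a\|.
\end{equation}
In particular $\hat a_y\in A(\bbD)$ when $y$ is periodic. Moreover, $\rho_{y,\lambda}(a)=0$ exactly when $\hat a_t$ vanishes on $\lambda\Gamma_y$ for every $t$ in the orbit of $y$.

Inner functions will be identified when they differ by a unimodular constant. For $K\subseteq Y\times\bbT$, write $K_y=\{\lambda:(y,\lambda)\in K\}$.

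\begin{thm}\label{semi}
The closed two-sided ideals of $C(Y)\times_\varphi\bbZ_+$ are in bijection with the pairs $(\theta,K)$, where each $\theta_y$, $y\in Y$, is an inner function or zero, $K\subseteq Y\times\bbT$ is closed, and the following hold.
\begin{itemize}
\item[$(a)$] $z\theta_{\varphi(y)}\in\theta_yH^2$, and $|\theta_y|$ is $\Gamma_y$-invariant. For each $z\in\bbD$, the function $y\mapsto|\theta_y(z)|$ is lower semicontinuous.
\item[$(b)$] $K_y$ is $\Gamma_y$-invariant, and $K_{\varphi(y)}=K_y$ when $y$ is periodic.
\item[$(c)$] $K$ contains each point of $Y\times\bbT$ which is a limit of points $(y_k,z_k)\in Y\times\bbD$ with $\theta_{y_k}(z_k)\to0$.
\item[$(d)$] $K_y$ has Lebesgue measure zero whenever $\theta_y\ne0$.
\end{itemize}
The ideal $J(\theta,K)$ belonging to a pair consists of all $a$ such that $\hat a_y\in\theta_yH^2$ for every $y$, and $\hat a_y$ vanishes on $K_y$ for every periodic $y$.
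\end{thm}

At an aperiodic point the conditions leave two possibilities: either $\theta_y$ is a power of $z$ and $K_y=\emptyset$, or $\theta_y=0$ and $K_y=\bbT$.

We begin with the local information needed for admissibility. Given a pair satisfying $(a)$--$(d)$, put
\begin{align*}
\M&=\{h\in C(Y,H^2):h(y)\in\theta_yH^2\text{ for all }y\},\\
I_K&=\bigcap\{\ker\rho_{y,\lambda}:y\text{ periodic},\ \lambda\in K_y\}.
\end{align*}
By $(a)$ and $(b)$, $\M$ is right invariant and $J(\theta,K)$ is a closed two-sided ideal.

\begin{lem}\label{local}
$(i)$ $\{h(y):h\in\M\}=\theta_yH^2$ for every $y$.

$(ii)$ If $y$ is aperiodic and $\theta_y=z^l$, then $U^lf\in J(\theta,K)$ for all $f$ supported in a sufficiently small neighbourhood of $y$.

$(iii)$ If $y$ has period $n<\infty$ and $\lambda\notin K_y$, then $\pi(R_\M)\cap I_K$ contains an element $fg(U)$. Here $f\in C(Y)$ equals $1$ on the orbit of $y$, and $g\in C(\bbT)$ is a function of $z^n$ with $g(\lambda)=1$.
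\end{lem}

\Prf
$(i)$ Suppose $\theta_y\ne0$ and $y_k\to y$. Along a subsequence, $\theta_{y_k}$ converges locally uniformly to some $\psi$, and $|\theta_y|\le|\psi|\le1$ by $(a)$. So $\psi$ is an inner divisor of $\theta_y$. For $h\in H^2$, the vectors $\theta_{y_k}h$ converge weakly to $\psi h$, and hence in norm. Thus the field of subspaces $\theta_yH^2$ is lower semicontinuous. By Michael's selection theorem \cite{Mic}, it has a continuous section through each of its points.

For the other two parts, call an open set $N\times\Delta\subseteq Y\times\bbC$ {\it regular} if $\Delta$ meets $\bbT$, the set misses $K$, and there is an $\varepsilon>0$ with $|\theta_t|\ge\varepsilon$ on $\Delta\cap\bbD$ for all $t\in N$. By $(c)$, each finite product set in $Y\times\bbT$ which misses $K$ has a regular neighbourhood. For a regular set there is an $m$ such that
\begin{equation}\label{long}
K_t=\emptyset\ \text{ and }\ \theta_t\text{ divides }z^m\quad\text{whenever $t\in N$ has period $>m$.}
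\end{equation}
Indeed, if the period of $t$ is large, the rotations of $\Delta$ by $\Gamma_t$ cover a fixed annulus $\delta\le|z|\le1$. Then $K_t=\emptyset$, and $\theta_t$ is a finite Blaschke product with zeros in $|z|<\delta$. Each factor has modulus at most $2\delta/(1+\delta^2)$ at $z=\delta$, so the degree is bounded in terms of $\varepsilon$ and $\delta$. The zeros are $\Gamma_t$-invariant. They therefore all lie at the origin once the period exceeds this bound.

$(ii)$ Points close to $y$ have large period. By (\ref{long}), they have $K_t=\emptyset$ and $\theta_t=z^{l(t)}$. Lower semicontinuity gives $l(t)\le l$ near $y$.

$(iii)$ Let $N\times\Delta$ be a regular neighbourhood of the product of the orbit of $y$ with $\lambda\Gamma_y$, and take $m$ as in (\ref{long}). Choose $0\le f\le1$ supported in $N\cap\varphi^m(N)$, and a smooth $g$ supported in $\Delta$, with the stated properties.

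Let $t$ be periodic and $\lambda'\in K_t$. Either $f$ vanishes on the orbit of $t$, or $K_t$ misses $\Delta$. In the second case $g$ vanishes on the spectrum $\lambda'\Gamma_t$ of $\rho_{t,\lambda'}(U)$. So $fg(U)\in I_K$.

Lift $fg(U)$ to $T\in\T$ by replacing $U^{-k}$ with $U^{*k}$ in the Fourier series of $g$. Then $\tau_t(T)=\tau_t(f)T_g$, where $T_g$ is a Toeplitz operator. Let $Q_t$ be the projection onto $H^2\ominus\theta_tH^2$. It commutes with $\tau_t(f)$. We claim that
\begin{equation}\label{tail}
\lim_{k\to\infty}\ \sup_{t\in Y}\|Q_t\tau_t(f)T_gS^k\|=0.
\end{equation}

Suppose $t$ has period greater than $m$. If $j\ge m$ and $f(\varphi^j(t))\ne0$, then $\varphi^{j-m}(t)\in N$. By (\ref{long}) and repeated use of $(a)$, we get $z^j\in\theta_tH^2$. The norm in (\ref{tail}) is therefore at most $\|(I-S^mS^{*m})T_gS^k\|$, which tends to zero.

Suppose $t$ has period at most $m$ and $\tau_t(f)\ne0$. By $(a)$, $\theta_tH^2$ contains $\psi H^2$, where $\psi=z^m\theta_{t'}$ for some $t'\in N$. The norm in (\ref{tail}) is then at most
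\[
\dist(gz^k,\psi H^\infty)=\dist(g\overline\psi z^k,H^\infty).
\]
The functions $\theta_{t'}$, $t'\in N$, continue by reflection to a fixed neighbourhood of the support of $g$, where they are bounded by $1/\varepsilon$. Hence the functions $g\overline\psi$ are bounded in $C^2(\bbT)$, and these distances tend to zero uniformly. This proves (\ref{tail}).

By $(i)$, the set $\tau_t(\I\cap R_\M)$ is dense in the compact operators with range in $\theta_tH^2$. A partition of unity now gives
\[
\dist(C,\I\cap R_\M)=\sup_t\|Q_t\tau_t(C)\|\qquad\text{for }C\in\I.
\]
So the families $(Q_t\tau_t(C))_{t\in Y}$, $C\in\I$, form a complete space in the supremum norm. Since $T(1-U^kU^{*k})\in\I$, (\ref{tail}) shows that $(Q_t\tau_t(T))_t$ belongs to this space. Thus $T-C\in R_\M$ for some $C\in\I$, as required.
\bx

\begin{lem}\label{semiadm}
If $E=Z(\pi(R_\M)\cap I_K)$, then $(\M,E)$ is admissible and $J(\M,E)=J(\theta,K)$.
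\end{lem}

\Prf
The equality of ideals and the inclusion $\sigma(\M)\subseteq E$ follow from the definitions. Let $\omega\in E$, and take $H,\eta,x,\ell$ as in Note~\ref{HB}. As a bounded functional on $C(Y,H^2)$, $\ell$ has the form
\[
\ell(h)=\int\ip{h(t),v_t}\,d\mu(t),
\]
with $\mu$ a finite positive measure and $v:Y\to H^2$ bounded and Borel. We may assume that $\mu$ dominates the spectral measure of $x$ for $C(Y)$. For $k\ge0$,
\begin{equation}\label{moments}
\ip{U^kfx,\eta}=\int f(t)\ip{z^k,v_t}\,d\mu(t),
\end{equation}
first for continuous $f$, and then for bounded Borel $f$. We must show that $v_t\perp\theta_tH^2$ for almost every $t$.

The left side of (\ref{moments}) vanishes when $U^kf\in J(\theta,K)$. By Lemma~\ref{local}$(ii)$, each aperiodic $y$ with $\theta_y=z^l$ therefore has a neighbourhood on which $v_t\perp z^lH^2$ almost everywhere. For each $l$, countably many of these neighbourhoods cover all such points. This settles $Y_\infty$.

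Let $n<\infty$. The spectral subspace $H_n$ of $Y_n$ reduces $\cO$, and on it $U^n$ commutes with $C(Y)$. Let $\mathsf E$ be their joint spectral measure on $Y_n\times\bbT$. Let $x_n,\eta_n$ be the components of $x,\eta$ in $H_n$, and put
\[
K'=\{(t,\lambda^n):t\in Y_n,\ \lambda\in K_t\}.
\]
The adjoints of the elements in Lemma~\ref{local}$(iii)$ annihilate $\eta$. So the spectral measure of $\eta_n$ vanishes near each point outside $K'$, and $\eta_n=\mathsf E(K')\eta_n$. By $(b)$, $\mathsf E(K')$ commutes with $U$. Hence the measures
\[
\nu_j=\ip{\mathsf E(\cdot)x_n,U^{-j}\eta_n},\qquad 0\le j<n,
\]
are carried by $K'$.

Disintegrate $\nu_j$ over $\mu$ into measures $\nu_{j,t}$ on $\bbT$. For almost every $t\in Y_n$, the measure $\nu_{j,t}$ is carried by $K'_t$, and (\ref{moments}) gives
\[
\int\zeta^k\,d\nu_{j,t}(\zeta)=\ip{z^{j+nk},v_t}\qquad\text{for }k\ge0.
\]
These moments are square summable, so $\nu_{j,t}$ is absolutely continuous by the F.~and M.~Riesz theorem. If $\theta_t\ne0$, then $K'_t$ is null by $(d)$. In that case every $\nu_{j,t}$ is zero, and so $v_t=0$.
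\bx

\noindent{\it Proof of Theorem~\ref{semi}.}
Let $J$ be a closed two-sided ideal. By Beurling's theorem,
\[
[\hat a_y:a\in J]=\theta_yH^2
\]
with $\theta_y$ inner or zero. For periodic $y$, let $K_y$ be the common zero set on $\bbT$ of the $\hat a_y$, $a\in J$. For aperiodic $y$, let $K_y=\bbT$ if $\theta_y=0$, and $K_y=\emptyset$ otherwise. We call $(\theta,K)$ the pair of $J$.

\smallskip
{\it The pair of an ideal satisfies the conditions.} Multiplying on the left by $C(Y)$ gives the $\Gamma_y$-invariance in $(a)$ and $(b)$. It also shows that for $a\in J$, each $\hat a_y^{[m]}$ lies in $\theta_yH^2$ and vanishes on $K_y$. Multiplying on the right by $U$ gives $z\theta_{\varphi(y)}\in\theta_yH^2$. It also gives $K_y\subseteq K_{\varphi(y)}$ on periodic orbits, and hence equality there. Lower semicontinuity follows from
\[
|\theta_y(z)|=(1-|z|^2)^{1/2}\sup_{a\in J}\frac{|\hat a_y(z)|}{\max\{1,\|\hat a_y\|_2\}},
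\]
and $(d)$ is clear.

Now let $(y,\lambda)\in(Y\times\bbT)\setminus K$, and let $(y_k,z_k)\to(y,\lambda)$ in $Y\times\overline\bbD$. Passing to a subsequence, we may assume that the periods of the $y_k$ either have a constant finite value or tend to $\infty$. In the first case $y$ is periodic. Choose $a\in J$ with $\hat a_y(\lambda)\ne0$, and put $g_k=\hat a_{y_k}$ and $g=\hat a_y$. In the second case choose $a\in J$ and $m$ with $f_m(y)\ne0$, and put $g_k=\hat a_{y_k}^{[m]}$ and $g=f_m(y)z^m$.

In both cases $g_k\to g$ uniformly on $\overline\bbD$. This is obvious for a polynomial $a$, and follows in general from (\ref{parts}). Since $g(\lambda)\ne0$, the numbers $g_k(z_k)$ eventually stay away from zero. But $g_k$ vanishes on $K_{y_k}$, and $|g_k|\le\|g_k\|_\infty|\theta_{y_k}|$ on $\bbD$. This shows that $K$ is closed and that $(c)$ holds.

\smallskip
{\it The pair determines the ideal.} The submodule $\M_J$ is determined by its fibres $\theta_yH^2$. The face $E_J$ is determined by its pure states. By Theorem~\ref{main}, it is enough to show that the pair determines $[JH]$ for each irreducible representation $H$ of $\cO$. The spectral measure of $C(Y)$ on $H$ is carried by one of the invariant sets $Y_n$, $n\le\infty$.

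If $n<\infty$, the representation is equivalent to some $\rho_{y,\lambda}$. Since $\rho_{y,\lambda}(\A)$ is the full matrix algebra, $[JH]$ is $0$ or $H$ according as $\lambda$ does or does not lie in $K_y$.

Let $n=\infty$. Take $a\sim\sum U^jf_j$ in $J$, and fix $k\ge0$ and $\varepsilon>0$. Choose $m\ge k$ and a polynomial $b=\sum_{j\le m}U^jb_j$ with $\|a-b\|<\varepsilon$. Partition $Y_\infty$ into countably many Borel sets $B_i$ with $B_i\cap\varphi^j(B_i)=\emptyset$ for $1\le j\le m$. The map
\[
\Psi(T)=\sum_i\chi_{\varphi^k(B_i)}\,T\,\chi_{B_i}
\]
is a contraction on $B(H)$, and $\Psi(b)=U^kb_k$. Thus $\|\Psi(a)-U^kf_k\|\le2\varepsilon$. The range of $\Psi(a)$ lies in $[JH]$, because this subspace reduces $C(Y)$. Hence $U^kf_kH\subseteq[JH]$. As $a$ is the norm limit of its Ces\`aro sums,
\[
[JH]=\bigvee_{k\ge0}U^k\chi_{O_k}H,\qquad O_k=\{y:f_k(y)\ne0\text{ for some }a\in J\}.
\]
The open set $O_k$ consists of the $y$ for which $z^k$ is not orthogonal to $\theta_yH^2$, so it depends only on $\theta$.

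\smallskip
{\it Every pair occurs.} Let $(\theta,K)$ satisfy $(a)$--$(d)$, and let $J=J(\theta,K)$. Lemma~\ref{semiadm} and Theorem~\ref{main} give
\[
\M_J=\M,\qquad [\pi(J)\cO]=\pi(R_\M)\cap I_K.
\]
By Lemma~\ref{local}$(i)$, the inner functions of $J$ are the $\theta_y$. By Lemma~\ref{local}$(iii)$, for periodic $y$ we have $\rho_{y,\lambda}(J)=0$ exactly when $\lambda\in K_y$. Thus $(\theta,K)$ is the pair of $J$.
\bx

\begin{rem}
When $Y$ is a point, Theorem~\ref{semi} is the theorem of Beurling and Rudin. When there are no periodic points, write $\theta_y=z^{m(y)}$, with $z^\infty=0$. The conditions then say that $m$ is upper semicontinuous and $m\le m\circ\varphi+1$. In terms of the closed sets $\{m>k\}$, this is the classification of Peters \cite{Pet}.
\end{rem}

\end{document}
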